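\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\begin{document}

\title[Smoke rings of the Gierer--Meinhardt system]{Smoke rings and multi-ring ground states of the Gierer--Meinhardt system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider ground states of the Gierer--Meinhardt system with exponents $(p,q,m,s)$ in $\R^N$, $N\ge3$, when the activator diffuses slowly. First, we show that an axially symmetric ground state can concentrate on a single $(N-2)$-sphere only if $q=p-1$ and an explicit constant $C_*$ is less than one, and we find the radius. Next, for $q=p-1$ we construct ground states with $k$ rings for every integer $k>C_*$.

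For $N=3$ and $k=1$ this proves the existence of the smoke rings predicted by Kolokolnikov and Ren, in the optimal range of exponents. It also shows that, in every dimension $N\geq 3$, the classical system has arbitrarily many nonradial ground states for small diffusivity. The proofs use a reduction argument and local Pohozaev identities. The difficulty is that the force which fixes the radius is smaller than every power of the natural expansion parameter.
\end{abstract}

\maketitle

\section{Introduction}

In 1952 Turing \cite{T} proposed that biological patterns can be produced by substances which react and diffuse at different rates. Twenty years later Gierer and Meinhardt \cite{GM} gave a model of this kind, with a slowly diffusing activator $A$ and a rapidly diffusing inhibitor $H$. Its \emph{ground states} are the classical solutions of
\begin{equation}\label{GM}
\begin{cases}
\e^2\Delta A-A+\dfrac{A^p}{H^q}=0,\quad \Delta H-H+\dfrac{A^m}{H^s}=0\quad\text{in }\R^N,\\[2mm]
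A,H>0,\qquad A,H\to0\ \text{ as }|x|\to\infty .
\end{cases}
\end{equation}
Here $\e>0$ is small, and we always assume
\begin{equation}\label{exp}
p>1,\quad q>0,\quad m>1,\quad s\ge0,\quad qm>(p-1)(s+1).
\end{equation}
The classical choice is $(p,q,m,s)=(2,1,2,0)$. We refer to \cite{WW} for the background.

We begin with what is known. Ground states with any number of bumps were constructed for $N=1$ by del Pino, Kowalczyk and Chen \cite{dPKC} and by Doelman, Kaper and van der Ploeg \cite{DKP}, and for $N=2$ by del Pino, Kowalczyk and Wei \cite{dPKW}. In higher dimensions, solutions concentrating on $(N-1)$-spheres were found by Ni and Wei \cite{NW}; see also \cite{KW,KWY}. These last solutions are radial. A different pattern was discovered by formal asymptotics and numerical computation.

\medskip
\noindent\textbf{Prediction A.} (Kolokolnikov and Ren \cite{KR}) \emph{If $N=3$, $q=p-1$ and $1<m-s<3$, then for small $\e$ problem \eqref{GM} has a solution whose activator concentrates on a circle.}
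\medskip

We know of no proof of this prediction. In this paper we take $N\ge3$, write $x=(x',z)\in\R^{N-1}\times\R$ and $r=|x'|$, and call a set $\{r=R,\ z=z_0\}$ a \emph{ring}. We answer three questions.

\smallskip
\noindent\emph{\textup{(I)} For which exponents, and at which radius, can a ground state concentrate on a ring?}

\noindent\emph{\textup{(II)} Do such ground states exist?}

\noindent\emph{\textup{(III)} Are there ground states with many rings?}
\smallskip

Let $Q$ be the positive radial decaying solution of $-\Delta Q+Q=Q^p$ in $\R^2$. Set
\[
E=\int_{\R^2}Q^{p+1},\qquad M=\int_{\R^2}Q^m,\qquad
\theta=\frac1{EM}\iint_{|y|<|y'|}Q^{p+1}(y)Q^m(y')\,dy\,dy'\in(0,1),
\]
\[
C_*=\tfrac12(N-2)(m-s-1)\,\theta .
\]
If $q=p-1$, then $C_*>0$ by \eqref{exp}. With the modified Bessel function $I_\nu$, put
\begin{equation}\label{Lam}
b(\tau)=\sqrt{2\pi\tau}\,e^{-\tau}I_{(N-3)/2}(\tau),\qquad
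\Lambda(R)=\int_0^\infty e^{-R^2/(2\tau)}\,b'(\tau)\,d\tau .
\end{equation}
By Lemma \ref{LemLam}, $\Lambda<1$ on $(0,\infty)$, and $\Lambda$ takes each value in $(0,1)$ exactly once.

A sequence of ground states $(A_\e,H_\e)$ depending only on $(r,z)$, with $\e\to0$, is called a \emph{smoke ring of radius} $R_0\in(0,\infty)$ if there are $R_\e\to R_0$ and $z_\e$ such that, with $y=\e^{-1}(r-R_\e,z-z_\e)$,
\begin{equation}\label{def}
\frac{A_\e}{H_\e^{q/(p-1)}}-Q(y)\to0\ \text{ uniformly},\qquad
\frac{H_\e}{H_\e(R_\e,z_\e)}\to1\ \text{ locally uniformly in }y .
\end{equation}
The first theorem answers (I).

\begin{Thm}\label{T1}
If \eqref{GM} has a smoke ring of radius $R_0$, then $q=p-1$, $C_*<1$ and $\Lambda(R_0)=C_*$.
\end{Thm}

The second theorem gives the converse and answers (II) and (III).

\begin{Thm}\label{T2}
Let $q=p-1$, let $k>C_*$ be an integer, and define $R_k$ by $k\Lambda(R_k)=C_*$. For all small $\e$, \eqref{GM} has a solution which depends only on $(r,z)$, is even in $z$, and satisfies
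\[
A_\e=\lambda_\e\Big(\sum_{j=1}^kQ\Big(\frac{r-R_\e}{\e},\frac{z-z_{\e,j}}\e\Big)+o(1)\Big)\quad\text{uniformly in }\R^N ,
\]
and $H_\e=(1+o(1))\lambda_\e$ for $|(r-R_\e,z)|\le\e|\log\e|^2$. Here
\[
R_\e\to R_k,\qquad z_{\e,j+1}-z_{\e,j}=(1+o(1))\,\e\log|\log\e|,\qquad
\lambda_\e^{m-s-1}=\frac{2\pi+o(1)}{kM\e^2|\log\e|}.
\]
For $k=1$ these solutions form a smoke ring of radius $R_1$.
\end{Thm}

Thus smoke rings exist if and only if $q=p-1$ and $C_*<1$. For $N=3$ the second condition reads $m-s<1+2/\theta$, so Prediction A holds, and in a strictly larger range. When $C_*\ge1$ there is no single smoke ring, but a stack of sufficiently many rings still exists. Hence, for every $N\ge3$ and all exponents in \eqref{exp} with $q=p-1$, the number of noncongruent ground states tends to infinity as $\e\to0$. As far as we know, these are the first rigorously constructed nonradial ground states of \eqref{GM} with $N\ge3$. We do not treat stability, uniqueness for fixed $\e$, or rings whose radius tends to $0$ or $\infty$.

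Let us describe the difficulty. The curvature of a ring exerts forces of order $\e$ on it. They cancel exactly when $q=p-1$, and the radius is then decided by a force of order $\e/|\log\e|$. The profile, however, has an expansion in powers of $1/|\log\e|$, and every truncation of it has an error much larger than $\e$. We therefore compare the problem with a planar one which is exactly even in the radial direction, and estimate the difference of the two solutions.

We write the reduced equations as local Pohozaev identities, a technique used in \cite{PWY} and, for degenerate concentration sets, in \cite{LPY}. The rings of a stack are held together by a balance between the attraction of the activator and the repulsion of the inhibitor. This mechanism is due to \cite{dPKC,dPKW}.

Section 2 transforms \eqref{GM} into a problem in the plane, and Section 3 carries out the reduction. In Section 4 we compute the forces on the rings and prove Theorem \ref{T1}. Theorem \ref{T2} is proved in Section 5. The appendices contain the linear theory, the facts on Bessel functions and the classical example.

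\section{An equivalent problem and some estimates}

Put
\[
n=N-2,\qquad \gamma=m-s-1,\qquad \eta=|\log\e|^{-1},
\]
\[
\alpha=\min\{p-1,m-1,1\},\qquad \sigma=\alpha^2/2,\qquad \beta=1-\sigma/4 .
\]
Then $p\beta,\,m\beta\ge1+\frac34\alpha$. Let $\Psi(t)=\int_{\R^2}Q^p(y)Q(y-te_2)\,dy$. The standard asymptotics of $Q$ (see \cite{GNN}) give
\[
|\nabla Q|+|\nabla^2Q|\le CQ\le Ce^{-|y|},\qquad -\Psi'(t)=(c_0+o(1))\,t^{-1/2}e^{-t}\ \text{ as }t\to\infty,\quad c_0>0 .
\]
Fix $k\ge1$. Define $\mu$, and the largest possible $d$, by
\begin{equation}\label{d}
\mu=\frac{qE\eta}{(p+1)k},\qquad -\Psi'(d)=\frac\mu d .
\end{equation}
Then $d=(1+o(1))\log(1/\eta)$ and $e^{-d}\le\eta$ for small $\e$.

Our parameters are $R$ in a compact subset of $(0,\infty)$, $t=(t_1,\dots,t_{k-1})$ in a bounded set, and $\xi\in\R^k$ with $|\xi|\le\e d^2$. All estimates are uniform in them. Let
\[
P_j=(\xi_j,\zeta_j),\qquad P_j^0=(0,\zeta_j),\qquad \zeta_{j+1}-\zeta_j=d+t_j,\qquad \sum\zeta_j=0,
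\]
\[
Q_j=Q(\cdot-P_j),\qquad W=\sum Q_j,\qquad W_0=\sum Q(\cdot-P^0_j).
\]
We use the weighted norms
\[
\|u\|_\kappa=\operatorname{ess\,sup}e^{\kappa\delta(y)}|u(y)|,\qquad \delta(y)=\min_j|y-P_j^0| ,
\]
and the disc $D=\{|y|<\eta^{-2}\}$. Outside $D$ we have $e^{-c\delta}\le\e^{10}$ for any fixed $c>0$ and small $\e$.

Through $(r,z)=(R+\e y_1,\e y_2)$ we identify functions on the half-plane $\Pi=\{R+\e y_1>0\}$ with axially symmetric functions on $\R^N$. They are extended by zero outside $\Pi$. Let
\[
\omega=\big(\min\{\max\{r/R,1/2\},2\}\big)^{n/2},
\]
so that $\omega=(r/R)^{n/2}$ on $2D$. Define
\[
\mathcal Kg=\omega\,(1-\e^2\Delta_x)^{-1}(g/\omega),\qquad
\cV\rho=2\pi\e^{-2}\omega\,(1-\Delta_x)^{-1}(\omega^{s-m}\rho),\qquad
h[\rho]=\frac{\cV\rho}{\cV\rho(0)} .
\]
Substitute $A=\lambda^{q/(p-1)}a/\omega$ and $H=\lambda h/\omega$ with $h(0)=1$. Then \eqref{GM} becomes
\begin{equation}\label{sys}
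a=\mathcal K\big(\omega^{q+1-p}a^ph^{-q}\big),\qquad h=h[\rho],\qquad \rho=a^mh^{-s},
\end{equation}
together with
\begin{equation}\label{lambda}
\lambda^{\frac{qm}{p-1}-s-1}\,\e^2\,\cV\rho(0)=2\pi .
\end{equation}
By \eqref{exp}, the last equation only determines $\lambda$.

Let $K=(1-\Delta_y)^{-1}$ on $\R^2$, and put $\mathcal Eg=1_\Pi(\mathcal Kg-Kg)$. With $\ell=|\log\e|+c(R)$, where the smooth function $c(R)$ is specified below, set
\begin{align*}
\cV^0\rho(y)&=\int_D\big(\ell-\log|y-y'|\big)\rho(y')\,dy',\\
\cV^1\rho(y)&=\int_D\Big(\Lambda(R)(y_1+y_1')-n\gamma\,y_1'\big(\ell-\log|y-y'|\big)\Big)\rho(y')\,dy' .
\end{align*}

\begin{Lem}\label{LemG}
For small $\e$ we have $\|\mathcal Eg\|_\beta\le\e^{3/2}\|g\|_1$, $|\cV\rho|\le C\eta^{-1}\|\rho\|_1$ on $\Pi$, and
\begin{equation}\label{Vexp}
\Big\|\cV\rho-\cV^0\rho-\frac\e{2R}\cV^1\rho\Big\|_{C^1(D)}\le\e^{3/2}\|\rho\|_1 .
\end{equation}
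\end{Lem}

\begin{proof}
Write $X=(r,z)$ and $X'=(r',z')$. The heat kernel of $\partial_r^2+\frac nr\partial_r$ with respect to $dr'$ is
\[
(4\pi t)^{-1/2}e^{-(r-r')^2/4t}\,(r'/r)^{n/2}\,b(rr'/2t).
\]
So $(1-\e^2\Delta_x)^{-1}$ has the kernel $(r'/r)^{n/2}G_\e(X,X')$ with respect to $dX'$, where
\[
G_\e=\int_0^\infty\frac{e^{-t-|X-X'|^2/(4\e^2t)}}{4\pi\e^2t}\;b\Big(\frac{rr'}{2\e^2t}\Big)\,dt .
\]
By \eqref{bb}, treating $r'\le2r$ and $r'>2r$ separately,
\[
(r'/r)^{n/2}\,b\Big(\frac{rr'}{2\e^2t}\Big)\le C\Big(1+\frac{|X-X'|^2}{\e^2t}\Big)^{n/2}.
\]
Hence for every $\kappa<1$, with the Bessel function $K_0$,
\begin{equation}\label{ker}
(r'/r)^{n/2}G_\e\le C_\kappa\,\e^{-2}K_0\big(\kappa|X-X'|/\e\big).
\end{equation}
This holds also for $G_1$, which gives the bound on $\cV\rho$.

By \eqref{ker}, $|\mathcal Kg|+|Kg|\le Ce^{-\beta'\delta}\|g\|_1$ for some $\beta'>\beta$. This proves the bound on $\mathcal Eg$ outside $D$. On $D$, the part of $g$ outside $2D$ contributes at most $\e^2e^{-\beta\delta}\|g\|_1$. For $y,y'\in2D$ the factors $\omega$ cancel $(r'/r)^{n/2}$, and $|b-1|\le C\e^2t$. So there the kernels of $\mathcal K$ and $K$ differ by at most $C\e^2e^{-\beta'|y-y'|}$. The bound on $\mathcal Eg$ follows.

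For $y,y'\in2D$ the kernel of $\cV$ is $2\pi G_1\,\omega(r')^{-\gamma}$, and
\[
2\pi G_1=K_0(|X-X'|)+S(X,X'),\qquad
S=\int_0^\infty\frac{e^{-t-|X-X'|^2/4t}}{2t}\Big(b\Big(\frac{rr'}{2t}\Big)-1\Big)dt .
\]
Let $X_0=(R,0)$ and $\varrho=|X-X_0|+|X'-X_0|$. Differentiating under the integral and using \eqref{bb}, we get $\nabla S(X,X')=\nabla S(X_0,X_0)+O(\varrho|\log\varrho|)$. At $(X_0,X_0)$ the $z$ and $z'$ derivatives vanish, and with $\tau=R^2/2t$,
\[
\partial_rS=\partial_{r'}S=\frac1{2R}\int_0^\infty e^{-t}\,\tau b'(\tau)\,\frac{dt}t=\frac{\Lambda(R)}{2R}.
\]
Also $K_0(\varrho)+\log\varrho$ has a limit $c_K$ at $0$, and its derivative is $O(\varrho|\log\varrho|)$. Finally,
\[
\omega(r')^{-\gamma}=1-\frac{n\gamma\e}{2R}\,y_1'+O(\e^2|y'|^2).
\]
Put $c(R)=c_K+S(X_0,X_0)$. For the part of $\rho$ in $2D$, the left side of \eqref{Vexp} is then $O(\e^2\eta^{-C})\|\rho\|_1$. The remaining part of $\rho$ is smaller than $\e^{10}\|\rho\|_1$ and vanishes near $\overline D$. So \eqref{ker} and interior estimates finish the proof.
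\end{proof}

Given $c_1,C_1>0$, let $\mathcal S$ be the set of $\rho\ge0$ with $\|\rho\|_1\le C_1$ and $\rho\ge c_1$ on $B_1(P_1^0)$. On $D$ define $h^0[\rho]=\cV^0\rho/\cV^0\rho(0)$.

\begin{Lem}\label{Lemh}
Let $\rho,\rho'\in\mathcal S$. On $D$,
\begin{equation}\label{h1}
|h[\rho]-1|\le C\eta d,\qquad |h[\rho]-h[\rho']|\le C\eta d\,\|\rho-\rho'\|_1 ,
\end{equation}
the same bounds hold for $h^0$, and
\begin{equation}\label{h2}
|h[\rho]-h^0[\rho]|\le C\eta\e\,(d+|y|).
\end{equation}
On $\Pi$,
\begin{equation}\label{h3}
c\,\eta\,e^{-2\e|y|}\le h[\rho]\le C,\qquad |h[\rho]-h[\rho']|\le C\|\rho-\rho'\|_1 .
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{Vexp}, $\cV\rho(0)$ and $\cV^0\rho(0)$ are comparable to $\eta^{-1}$, and their ratio is $1+O(\e)$. For any $f$ and $y\in D$,
\[
|\cV^0f(y)-\cV^0f(0)|\le Cd\,\|f\|_1,\qquad |\cV^1f(y)-\cV^1f(0)|\le C(d+|y|)\|f\|_1 .
\]
Writing $h[\rho]-1=(\cV\rho-\cV\rho(0))/\cV\rho(0)$, we get \eqref{h1} and \eqref{h2}. The fundamental solution of $1-\Delta$ in $\R^N$ is at least $ce^{-2|x|}$, so $\cV\rho\ge ce^{-2\e|y|}$. Together with Lemma \ref{LemG} this gives \eqref{h3}.
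\end{proof}

\section{The finite-dimensional reduction}

In this section $q=p-1$. Fix a nonzero radial function $\chi\ge0$ in $C_c^\infty(B_1)$, and let $Y_{ji}=(\chi\,\partial_iQ)(\cdot-P_j^0)$. By Lemma \ref{LemL}, the problem
\begin{equation}\label{lin}
-\Delta\phi+\phi-pW_0^{p-1}\phi=f+\sum_{j,i}c_{ji}Y_{ji}\ \text{ in }\R^2,\qquad \int\phi\,Y_{ji}=0,
\end{equation}
defines a uniformly bounded operator $\phi=\mathcal Tf$ in the norm $\|\cdot\|_\beta$.

For a triple $U=(\phi,e,\rho)$ put
\[
w=W+\phi,\qquad a=w+e,\qquad h=h[\rho],\qquad g=1_\Pi\,a_+^p\,h^{-q},
\]
and define
\[
\mathcal F(U)=\Big(\mathcal T\Big[g-\sum Q_j^p-pW_0^{p-1}\phi\Big],\ \ \mathcal Eg,\ \ 1_\Pi\,a_+^m\,h^{-s}\Big).
\]
At a fixed point of $\mathcal F$,
\begin{equation}\label{weq}
-\Delta w+w=g+\sum c_{ji}Y_{ji}.
\end{equation}
If all $c_{ji}$ vanish, then $w=Kg$, and so $a=\mathcal Kg>0$ on $\Pi$. Thus $(a,h)$ solves \eqref{sys}.

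We define the \emph{even map} $\mathcal F^0$ in the same way, replacing $\xi$ by $0$, $h[\rho]$ by $h^0[\rho]$, $\Pi$ by $D$, and $\mathcal E$ by $0$. It commutes with the reflection $y_1\mapsto-y_1$. Both maps will act on
\[
\mathcal B=\{\|\phi\|_\beta\le r_0,\ \ \|e\|_\beta\le\e,\ \ \rho\in\mathcal S\}.
\]
If $Z$ is a quantity built from the fixed point of $\mathcal F$, we denote by $Z^0$ the same quantity for $\mathcal F^0$. We write
\[
Z=\cO(B)\quad\text{if}\quad |Z|\le CB\ \text{ and }\ |Z-Z^0|\le CB\,\e d^2 .
\]
This notation respects sums, products and integrals. For instance, $Q_j$ and $\nabla Q_j$ are $\cO(e^{-|y-P_j^0|})$.

\begin{Prop}\label{PropR}
There are $r_0,c_1,C_1>0$ such that, for small $\e$, each of $\mathcal F$ and $\mathcal F^0$ has exactly one fixed point in $\mathcal B$. That of $\mathcal F^0$ is even in $y_1$. Moreover $\|e\|_\beta\le C\e^{3/2}$,
\begin{equation}\label{phi}
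\phi=\cO(\eta^\sigma e^{-\beta\delta}),\qquad \nabla\phi=\cO(\eta^\sigma e^{-\beta\delta}),
\end{equation}
and on $D$ we have $h=1+\cO(\eta(d+|y|))$ and
\begin{equation}\label{dens}
\rho=\sum Q_j^m+\cO(\eta^\sigma e^{-\delta}),\qquad
\tilde\rho:=w_+^{p+1}h^{-q-1}=\sum Q_j^{p+1}+\cO(\eta^\sigma e^{-\delta}).
\end{equation}
The numbers $c_{ji}$, and $w$ in the local $C^1$ topology, depend continuously on $(R,t,\xi)$.
\end{Prop}

\begin{proof}
Let $\delta_2(y)\ge d/2-C$ be the distance from $y$ to the second nearest $P_j^0$. For $j\ne l$,
\[
Q_jQ_l^\alpha\le Ce^{-\delta-\alpha\delta_2}\le C\eta^{\alpha/2}e^{-\delta}.
\]
For $\kappa\in\{p,m,p+1\}$ the function $u_+^{\kappa-1}$ is locally $\alpha$-H\"older. So for $\|v\|_\beta\le1$,
\begin{equation}\label{el}
\begin{split}
\Big|W^\kappa-\sum Q_j^\kappa\Big|&\le C\eta^{\alpha/2}e^{-\delta},\\
\Big|\nabla_\xi\Big((W+v)_+^\kappa-\sum Q_j^\kappa\Big)\Big|&\le C\big(\eta^{\alpha/2}+\|v\|_\beta^\alpha\big)e^{-\delta}.
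\end{split}
\end{equation}

\noindent\textbf{Step 1: Contraction.}
By \eqref{h3} and $p\beta,m\beta>1$, the restrictions of $g$ and $a_+^mh^{-s}$ to the complement of $D$ have $\|\cdot\|_1$-norms and Lipschitz constants at most $\e^2$. The terms $\sum Q_j^p$ and $W_0^{p-1}\phi$ are equally small there in $\|\cdot\|_\beta$. So it is enough to work on $D$.

For $r_0$ small, $a\ge Q(1)/2$ on $B_1(P_1^0)$, and $|a|\le Ce^{-\beta\delta}$ everywhere. By \eqref{h1} we can therefore fix $c_1$ and $C_1$, independently of small $r_0$, so that the third component of $\mathcal F(U)$ lies in $\mathcal S$. The second component has norm at most $C\e^{3/2}$. Let $f$ be the argument of $\mathcal T$ in the first component. On $D$,
\[
f=(h^{-q}-1)a_+^p+\big(a_+^p-W^p-pW^{p-1}\phi\big)+\Big(W^p-\sum Q_j^p\Big)+p\big(W^{p-1}-W_0^{p-1}\big)\phi .
\]
Hence
\begin{equation}\label{f}
\|f\|_\beta\le C\big(\eta^{\alpha/2}+\|\phi\|_\beta^{1+\alpha}\big).
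\end{equation}
For two triples in $\mathcal B$, let $u_1,u_2,u_3$ be the norms of the differences of their components, in $\|\cdot\|_\beta$, $\|\cdot\|_\beta$ and $\|\cdot\|_1$. Let $u_1',u_2',u_3'$ be the same numbers for their images. Lemmas \ref{LemG} and \ref{Lemh} give
\begin{equation}\label{Lip}
\begin{split}
u_1'&\le(Cr_0^\alpha+o(1))u_1+Cu_2+C\eta d\,u_3,\\
u_2'&\le C\e^{3/2}(u_1+u_2+u_3),\\
u_3'&\le C(u_1+u_2)+C\eta d\,u_3 .
\end{split}
\end{equation}
So for $r_0$ small and then $\e$ small, $\mathcal F$ maps $\mathcal B$ into itself and contracts the distance $u_1+\eta^{-1/4}u_2+\eta^{1/2}u_3$ by the factor $\frac12$. The same is true of $\mathcal F^0$, whose fixed point $U^0=(\phi^0,0,\rho^0)$ is even by uniqueness. By \eqref{f} and Lemma \ref{LemL}, both fixed points satisfy
\[
\|\phi\|_\beta+\|\nabla\phi\|_\beta\le C\eta^{\alpha/2}.
\]

\noindent\textbf{Step 2: Comparison of the fixed points.}
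We estimate $\mathcal F(U^0)-\mathcal F^0(U^0)$. Use \eqref{h2} and \eqref{el} with $v=\phi^0$, noting that $\|\phi^0\|_\beta^\alpha\le C\eta^\sigma$. The three components then have norms at most
\[
C\eta^\sigma\e d^2,\qquad C\e^{3/2},\qquad C\e d^2 .
\]
Since $\sigma\le\frac12$, the two fixed points are at distance at most $C\eta^\sigma\e d^2$. In particular $\|\phi-\phi^0\|_\beta\le C\eta^\sigma\e d^2$. The third line of \eqref{Lip} now gives $\|\rho-\rho^0\|_1\le C\e d^2$.

It follows that $\|f-f^0\|_\beta\le C\eta^\sigma\e d^2$, and Lemma \ref{LemL} yields \eqref{phi}. The estimate of $h$ follows from \eqref{h1} and \eqref{h2}. Inserting these estimates and \eqref{el} in $\rho=a_+^mh^{-s}$ and in $\tilde\rho$, we obtain \eqref{dens}.

\noindent\textbf{Step 3: Continuity.}
Fix $\e$ and take a convergent sequence of parameters. By elliptic estimates, along a subsequence $\phi$ converges locally in $C^1$, and $Kg$, $\mathcal Kg$, $h$ converge locally uniformly. The limit is a fixed point in $\mathcal B$ for the limiting parameters. By uniqueness, the whole sequence converges.
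\end{proof}

\section{Locating the rings and the proof of Theorem \ref{T1}}

Let $q=p-1$, and define the force on the $j$-th ring by
\[
F_j=\sum_{i=1}^2c_{ji}\int Y_{ji}\nabla w\ \in\R^2 .
\]
The matrix $\big(\int Y_{ji}\,\partial_lw\big)_{i,l}$ tends to a positive multiple of the identity. So all $c_{ji}$ vanish if and only if all $F_j$ vanish. Set
\[
T_j=\sum_{i\le j<l}\frac1{l-i},\qquad
(\mathcal M(t)\xi)_j=\sum_{|l-j|=1}e^{-t_{\min\{j,l\}}}(\xi_j-\xi_l)-\sum_{l\ne j}\frac{\xi_j-\xi_l}{(j-l)^2},
\]
where all indices lie in $\{1,\dots,k\}$.

\begin{Prop}\label{PropF}
Write $\xi=\e d^2\hat\xi$. Then, uniformly in the parameters,
\begin{align}
F_{j,1}&=-\mu\e\Big[(\mathcal M(t)\hat\xi)_j+\frac{k\Lambda(R)-C_*}{2R}+o(1)\Big],&&1\le j\le k,\label{F1}\\
\sum_{i\le j}F_{i,2}&=\frac\mu d\big[e^{-t_j}-T_j+o(1)\big],&&1\le j\le k-1 .\label{F2}
\end{align}
\end{Prop}

\begin{proof}
Let $\Omega_j$ be the set of points of $D$ which are closer to $P_j^0$ than to the other $P_l^0$. Multiply \eqref{weq} by $\nabla w$ and integrate over $\Omega_j$. There $g=w_+^ph^{-q}+O(\e^{3/2}e^{-\beta\delta})$. We obtain the local Pohozaev identity
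\begin{equation}\label{Poh}
F_j=\int_{\partial\Omega_j}\Big(B(w)-\frac{w_+^{p+1}h^{-q}}{p+1}\,\nu\Big)-\frac q{p+1}\int_{\Omega_j}\tilde\rho\,\nabla h+O(\e^{3/2}),
\end{equation}
where $\nu$ is the outer normal and
\[
B(w)=\tfrac12\big(|\nabla w|^2+w^2\big)\nu-\partial_\nu w\,\nabla w .
\]
The same identity holds for $\mathcal F^0$ without the last term.

\noindent\textbf{Step 1: The boundary terms.}
The part of $\partial\Omega_j$ on $\partial D$ contributes $O(\e^2)$. Consider the line separating $P_j^0$ from $P_l^0$, where $|l-j|=1$. On it the term with $w_+^{p+1}$ contributes $\cO(d^Ce^{-(p+1)\beta d/2})$. By \eqref{phi}, replacing $w$ by $v=Q_j+Q_l$ in $B(w)$ costs $\cO(\eta^\sigma de^{-\beta d}+de^{-2d})$. Since
\[
\tfrac12(p+1)\beta>1+\tfrac\sigma2,\qquad \sigma+\beta>1+\tfrac\sigma2,
\]
all these errors are $\cO(\eta^{1+\sigma/2})$.

By the divergence theorem, the integral of $B(v)$ over the line equals the integral of $(Q_j^p+Q_l^p)\nabla v$ over the half-plane containing $P_j$. Up to $\cO(d^Ce^{-(p+1)d/2})$, this is
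\[
\int_{\R^2}Q_j^p\,\nabla Q_l=\Psi'(|P_j-P_l|)\,\frac{P_j-P_l}{|P_j-P_l|}.
\]

\noindent\textbf{Step 2: The main part of the inhibitor.}
We have $\nabla h=\nabla\cV\rho/\cV\rho(0)$, and we expand $\cV\rho$ by \eqref{Vexp}. Since $\rho^0$ is even, $\int_Dy_1\rho=O(\e d^2)$. Together with \eqref{dens} this gives
\begin{equation}\label{V0}
\frac1{\cV\rho(0)}=\frac\eta{kM}\big(1+\cO(\eta^\sigma)\big).
\end{equation}
Using \eqref{dens} again,
\[
\int_{\Omega_j}\tilde\rho\,\nabla\cV^0\rho=-\sum_{l=1}^k\iint Q_j^{p+1}(y)\,\frac{y-y'}{|y-y'|^2}\,Q_l^m(y')\,dy\,dy'+\cO(\eta^\sigma).
\]
The term $l=j$ is zero by symmetry. For $l\ne j$, Newton's theorem in the plane shows that the double integral equals $(P_j-P_l)/|P_j-P_l|^2$ times the mass of $Q^{p+1}*Q^m$ in the disc of radius $|P_j-P_l|$. This mass is $EM+\cO(e^{-d/2})$. So $\cV^0$ contributes to \eqref{Poh} the amount
\[
\mu\sum_{l\ne j}\frac{P_j-P_l}{|P_j-P_l|^2}+\cO(\eta^{1+\sigma}).
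\]

\noindent\textbf{Step 3: The term of order $\e$.}
On $D$ we have $|\nabla\cV^1\rho|\le C$, and
\[
\partial_1\cV^1\rho(y)=\Lambda(R)\int_D\rho+n\gamma\int_D\frac{(y_1-y_1')\,y_1'}{|y-y'|^2}\,\rho(y')\,dy' .
\]
Multiply by $\tilde\rho$ and integrate over $\Omega_j$. In the last term, the bumps of $\rho$ with $l\ne j$ contribute $O(1/d)$. By rotation invariance, the bump $l=j$ contributes $n\gamma J+o(1)$, where
\[
J=\frac12\iint Q^{p+1}(y)\,Q^m(y')\,\frac{(y-y')\cdot y'}{|y-y'|^2}\,dy\,dy' .
\]
The mean of $(y-y')/|y-y'|^2$ over a circle $|y|=\varrho$ is $-y'/|y'|^2$ if $|y'|>\varrho$, and $0$ if $|y'|<\varrho$. Hence $J=-\frac12\theta EM$, and
\[
\int_{\Omega_j}\tilde\rho\,\partial_1\cV^1\rho=EM\big(k\Lambda(R)-C_*+o(1)\big).
\]

\noindent\textbf{Step 4: Conclusion.}
Let
\[
\Phi_j(P)=\sum_{|l-j|=1}\Psi'(|P_j-P_l|)\frac{P_j-P_l}{|P_j-P_l|}+\mu\sum_{l\ne j}\frac{P_j-P_l}{|P_j-P_l|^2}.
\]
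Steps 1--3 give
\[
F_{j,1}=\Phi_{j,1}(P)-\frac{\mu\e}{2R}\big(k\Lambda(R)-C_*+o(1)\big)+Z_{j,1},\qquad
F_{j,2}=\Phi_{j,2}(P)+O(\eta\e)+Z_{j,2},
\]
with $Z_j=\cO(\eta^{1+\sigma/2})$. For the even map they give $F_j^0=\Phi_j(P^0)+Z_j^0+O(\e^2)$.

Now $F^0_{j,1}=0$ by evenness, and $\Phi_{j,1}(P^0)=0$. So $Z_{j,1}^0=O(\e^2)$, and the definition of $\cO$ yields
\[
|Z_{j,1}|\le C\eta^{1+\sigma/2}\e d^2=o(\mu\e).
\]
Also $Z_{j,2}=o(\mu/d)$. Finally, $|P_j-P_l|=(1+o(1))|j-l|\,d$, and by \eqref{d},
\[
-\Psi'(|P_{j+1}-P_j|)=\frac\mu d\big(e^{-t_j}+o(1)\big).
\]
Substituting these in $\Phi_j$, we obtain \eqref{F1} and \eqref{F2}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Take $k=1$, $P_1=0$ and $R=R_\e$, and translate so that $z_\e=0$. Define $a,h$ as in Section 2 with $\lambda=H_\e(R_\e,0)$. By \eqref{def}, $a\to Q$ and $h\to1$ locally uniformly. We first show that the solution corresponds to a point of $\mathcal B$.

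Fix $\beta<\beta_1<\beta_2<1$. By \eqref{def} there is $L$ such that
\[
-\e^2\Delta A_\e+\beta_2^2A_\e\le C\lambda^{q/(p-1)}1_{\{|y|\le L\}} .
\]
The maximum principle and \eqref{ker}, with $\e/\beta_2$ in place of $\e$, give $a\le Ce^{-\beta_1|y|}$.

Since $-\Delta H_\e+H_\e\ge0$, the maximum principle outside $\{|y|\le1\}$ gives $h\ge c\,h[1_{B_1}]$. By Lemma \ref{Lemh}, the functions $\rho=a^mh^{-s}$ and $g=\omega^{q+1-p}a^ph^{-q}$ are therefore bounded in $\|\cdot\|_1$. So \eqref{sys} holds, and a second use of Lemma \ref{Lemh} gives $h=1+O(\eta d)$ on $D$.

Put $e=\mathcal Eg$, $w=Kg$ and $\phi=w-Q$. Then $\|e\|_\beta\le C\e^{3/2}$, $\|\phi\|_\beta\to0$ and $\rho\in\mathcal S$.

If we move the centre $(R_\e,z_\e)$ by $\e\tau$, with $\tau\in\R^2$, the numbers $\int\phi\,Y_{1i}$ are continuous in $\tau$. They converge to $\int(Q(\cdot+\tau)-Q)Y_{1i}$, which has a nondegenerate zero at $\tau=0$. By Brouwer's theorem, after a shift with $\tau\to0$ we may assume $\int\phi\,Y_{1i}=0$. Then $(\phi,e,\rho)\in\mathcal B$ is a fixed point of $\mathcal F$ with $c_{1i}=0$, provided the factor $\omega^{q+1-p}$ is included in $g$.

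Suppose that $q\ne p-1$. The extra factor is bounded, and equals $1+O(\e|y|)$ on $D$. We leave $\mathcal F^0$ unchanged. Step 1 of Proposition \ref{PropR} still applies, and in Step 2 the first component gains a term $O(\e)$. Hence
\[
\|\phi-\phi^0\|_\beta+\|\rho-\rho^0\|_1\le C\e .
\]
By \eqref{Vexp}, $|\nabla h|\le C\eta$ and $|\nabla(h-h^0)|\le C\eta\e$ on $D$. Multiplying \eqref{weq} by $\partial_1w$ and integrating over $D$, we get
\[
\int_Dw_+^{p+1}h^{-q}\,\partial_1\big(\omega^{q+1-p}\big)=q\int_Dw_+^{p+1}\omega^{q+1-p}h^{-q-1}\,\partial_1h+O(\e^{3/2}).
\]
The left side is $\frac{n\e}{2R}(q+1-p)(E+o(1))$. The integral on the right vanishes for the even fixed point (without the factor $\omega^{q+1-p}$), so it is $O(\eta\e d)=o(\e)$. This is a contradiction.

Thus $q=p-1$. Now \eqref{F1} with $F_1=0$ gives $\Lambda(R_0)=C_*$, and $C_*<1$ by Lemma \ref{LemLam}.
\end{proof}

\section{Existence of ground states with many rings}

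Let $t^*_j=-\log T_j$.

\begin{Lem}\label{LemM}
The symmetric matrix $\mathcal M(t^*)$ is nonnegative. Its kernel consists of the vectors $\xi$ for which $\xi_j$ is an affine function of $j$.
\end{Lem}

\begin{proof}
We have
\[
\langle\mathcal M(t^*)\xi,\xi\rangle=\sum_jT_j(\xi_{j+1}-\xi_j)^2-\sum_{i<l}\frac{(\xi_l-\xi_i)^2}{(l-i)^2}.
\]
By the Cauchy--Schwarz inequality,
\[
(\xi_l-\xi_i)^2\le(l-i)\sum_{i\le j<l}(\xi_{j+1}-\xi_j)^2 .
\]
Dividing by $(l-i)^2$ and summing over $i<l$ shows that the form is nonnegative. Equality holds exactly when all the differences $\xi_{j+1}-\xi_j$ are equal.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
We restrict the parameters to the spaces
\[
\mathcal X=\{t:\ t_{k-j}=t_j\},\qquad
\mathcal Y=\Big\{\hat\xi:\ \hat\xi_{k+1-j}=\hat\xi_j,\ \ \sum\hat\xi_j=0\Big\}.
\]
Note that $t^*\in\mathcal X$, and that both spaces are trivial if $k=1$. The configuration is now invariant under $y_2\mapsto-y_2$. By uniqueness, so is the fixed point of $\mathcal F$. Therefore
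\[
F_{k+1-j,1}=F_{j,1},\qquad F_{k+1-j,2}=-F_{j,2}.
\]
In particular $\sum_jF_{j,2}=0$, and
\[
\Theta_\e(t,\hat\xi,R)=\bigg(\Big(\frac d\mu\sum_{i\le j}F_{i,2}\Big)_{j=1}^{k-1},\ \Big(-\frac{F_{j,1}}{\mu\e}\Big)_{j=1}^k\bigg)
\]
takes values in $\mathcal X\times(\mathcal Y\oplus\R\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$. The map $\Theta_\e$ is continuous, and its zeros give solutions of \eqref{sys}.

By Proposition \ref{PropF}, near $(t^*,0,R_k)$ it converges uniformly to
\[
\Theta(t,\hat\xi,R)=\Big(\big(e^{-t_j}-T_j\big)_j,\ \ \mathcal M(t)\hat\xi+\frac{k\Lambda(R)-C_*}{2R}\,\mathbf 1\Big).
\]
This map vanishes at $(t^*,0,R_k)$. The matrix $\mathcal M(t^*)$ maps $\mathcal Y$ into itself. It is invertible there by Lemma \ref{LemM}, because the only affine vector in $\mathcal Y$ is $0$. Also $\Lambda'(R_k)<0$ by Lemma \ref{LemLam}. So the zero is nondegenerate. By Brouwer degree, for small $\e$ the map $\Theta_\e$ has a zero $(t_\e,\hat\xi_\e,R_\e)$ converging to $(t^*,0,R_k)$.

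Define $\lambda_\e$ by \eqref{lambda}, and put
\[
A_\e=\lambda_\e a/\omega,\qquad H_\e=\lambda_\e h/\omega,\qquad z_{\e,j}=\e\zeta_j .
\]
These functions are positive. They are resolvents of bounded, exponentially decaying functions, so they tend to zero at infinity, and they are smooth by elliptic regularity. Hence they solve \eqref{GM}.

The stated asymptotics follow from Proposition \ref{PropR}, \eqref{V0} and $d=(1+o(1))\log|\log\e|$. For $k=1$, \eqref{def} follows from \eqref{phi}, \eqref{h1} and \eqref{h3}.
\end{proof}

\appendix

\section{Linearization}

We use the nondegeneracy of $Q$ \cite{K,NT}: the bounded solutions of $-\Delta\phi+\phi=pQ^{p-1}\phi$ in $\R^2$ are spanned by $\partial_1Q$ and $\partial_2Q$. The next lemma is standard; compare \cite{dPKW,WW}.

\begin{Lem}\label{LemL}
For small $\e$ and $\|f\|_\beta<\infty$, problem \eqref{lin} has a unique solution $(\phi,c)$ with $\|\phi\|_\beta<\infty$, and
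\[
\|\phi\|_\beta+\|\nabla\phi\|_\beta+|c|\le C\|f\|_\beta .
\]
\end{Lem}

\begin{proof}
Testing with $\partial_iQ(\cdot-P_j^0)$ gives $|c|\le C\|f\|_\beta+o(1)\|\phi\|_\beta$. Suppose that $\|\phi\|_\beta=1$ and $\|f\|_\beta\to0$ along a sequence $\e\to0$. For large fixed $L$, the function $\sum_je^{-\beta|y-P_j^0|}$ is a strict supersolution on $\{\delta>L\}$. By the maximum principle, $\phi$ does not tend to zero on one of the discs $B_L(P_j^0)$.

A subsequence of $\phi(\cdot+P_j^0)$ then converges to a nonzero bounded solution of the linearized equation which is orthogonal to $\chi\partial_1Q$ and $\chi\partial_2Q$. This contradicts nondegeneracy, and the bound on $\phi$ follows. Interior estimates bound $\nabla\phi$. Existence follows from the Fredholm alternative, since $\phi\mapsto K(W_0^{p-1}\phi)$ is compact in the norm $\|\cdot\|_\beta$.
\end{proof}

\section{Calculations involving Bessel functions}

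The Bessel equation, the series of $I_\nu$ at $0$ and its expansion at infinity show that the function $b$ in \eqref{Lam} satisfies
\begin{equation}\label{ode}
(e^{2\tau}b')'=\frac{n(n-2)}{4\tau^2}\,e^{2\tau}b,
\end{equation}
\begin{equation}\label{bb}
0<b\le C\min\{1,\tau^{n/2}\},\qquad |b-1|+|\tau b'|+|\tau^2b''|\le C\min\{1,\tau^{-1}\}.
\end{equation}
Moreover $b'>0$ near $0$, and $b'$ is integrable with $\int_0^\infty b'=1$.

\begin{Lem}\label{LemLam}
We have $\Lambda(0+)=1$, $\Lambda(\infty)=0$ and $\Lambda<1$ on $(0,\infty)$. Also $\Lambda'(R)<0$ whenever $\Lambda(R)\ge0$. In particular, $\Lambda$ takes each value in $(0,1)$ exactly once.
\end{Lem}

\begin{proof}
The limits follow by dominated convergence. By \eqref{ode}, $b'$ is positive if $n\ge2$, and changes sign at most once if $n=1$. So there is $\tau_0\in(0,\infty]$ with $(\tau^{-1}-\tau_0^{-1})\,b'(\tau)\ge0$ for all $\tau$. Hence
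\[
e^{R^2/(2\tau_0)}\Lambda(R)=\int_0^\infty e^{-\frac{R^2}2(\tau^{-1}-\tau_0^{-1})}\,b'(\tau)\,d\tau
\]
has a negative derivative in $R$. The remaining statements follow.
\end{proof}

\section{An example}

For $(p,q,m,s)=(2,1,2,0)$ we have $q=p-1$ and $C_*=(N-2)\theta/2$. Since $Q$ is radially decreasing,
\[
2\theta-1=\frac1{EM}\iint_{|y|<|y'|}Q^2(y)Q^2(y')\big(Q(y)-Q(y')\big)\,dy\,dy'>0 .
\]
So $\frac{N-2}4<C_*<\frac{N-2}2$, and Theorems \ref{T1} and \ref{T2} give the following for small $\e$.

\begin{enumerate}
\item If $N=3$ or $4$, there are ground states with $k$ rings for every fixed $k\ge1$.
\item If $N=5$, they exist for every fixed $k\ge2$. A single smoke ring exists if and only if $\theta<\frac23$; we have not evaluated $\theta$.
\item If $N\ge6$, there is no single smoke ring, but there are ground states with $k$ rings for every fixed $k\ge(N-2)/2$.
\end{enumerate}

\begin{thebibliography}{99}

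\bibitem{dPKC} M. del Pino, M. Kowalczyk and X. Chen, The Gierer \& Meinhardt system: the breaking of homoclinics and multi-bump ground states, \emph{Commun. Contemp. Math.} 3 (2001), 419--439.

\bibitem{dPKW} M. del Pino, M. Kowalczyk and J. Wei, Multi-bump ground states of the Gierer--Meinhardt system in $\R^2$, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 53--85.

\bibitem{DKP} A. Doelman, T. J. Kaper and H. van der Ploeg, Spatially periodic and aperiodic multi-pulse patterns in the one-dimensional Gierer--Meinhardt equation, \emph{Methods Appl. Anal.} 8 (2001), 387--414.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$, \emph{Adv. in Math. Suppl. Stud.} 7A (1981), 369--402.

\bibitem{GM} A. Gierer and H. Meinhardt, A theory of biological pattern formation, \emph{Kybernetik} 12 (1972), 30--39.

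\bibitem{KR} T. Kolokolnikov and X. Ren, Smoke-ring solutions of Gierer--Meinhardt system in $\R^3$, \emph{SIAM J. Appl. Dyn. Syst.} 10 (2011), 251--277.

\bibitem{KW} T. Kolokolnikov and J. Wei, Positive clustered layered solutions for the Gierer--Meinhardt system, \emph{J. Differential Equations} 245 (2008), 964--993.

\bibitem{KWY} T. Kolokolnikov, J. Wei and W. Yang, On large ring solutions for Gierer--Meinhardt system in $\R^3$, \emph{J. Differential Equations} 255 (2013), 1408--1436.

\bibitem{K} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, \emph{Arch. Rational Mech. Anal.} 105 (1989), 243--266.

\bibitem{LPY} P. Luo, S. Peng and S. Yan, Excited states on Bose--Einstein condensates with attractive interactions, arXiv preprint, 2019.

\bibitem{NT} W.-M. Ni and I. Takagi, Locating the peaks of least-energy solutions to a semilinear Neumann problem, \emph{Duke Math. J.} 70 (1993), 247--281.

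\bibitem{NW} W.-M. Ni and J. Wei, On positive solutions concentrating on spheres for the Gierer--Meinhardt system, \emph{J. Differential Equations} 221 (2006), 158--189.

\bibitem{PWY} S. Peng, C. Wang and S. Yan, Construction of solutions via local Pohozaev identities, \emph{J. Funct. Anal.} 274 (2018), 2606--2633.

\bibitem{T} A. M. Turing, The chemical basis of morphogenesis, \emph{Philos. Trans. Roy. Soc. London Ser. B} 237 (1952), 37--72.

\bibitem{WW} J. Wei and M. Winter, \emph{Mathematical Aspects of Pattern Formation in Biological Systems}, Applied Mathematical Sciences 189, Springer, London, 2014.

\end{thebibliography}

\end{document}
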